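\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}

\title{Online Submodular Cover by Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online submodular cover, monotone submodular functions on a common set $N$ of
$n$ elements are revealed one at a time, and an algorithm must irrevocably buy
enough elements to attain the maximum of each. Gupta and Levin gave an efficient
$O(\ln n\cdot\ln(T f(N)/\fmin))$-competitive algorithm for $T$ functions whose
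nonzero marginals are at least $\fmin$. Their proof combines an online solver
for an exponential-sized linear program, a rounding analysis through the
multilinear extension, and a randomized separation procedure.

We give a short, self-contained proof that needs none of these. A randomized
greedy loop covers half of each function in expectation, at $O(\ln n)$ times the
optimal cost. We chain independent copies of this loop, each working on what its
predecessors left uncovered. A small addition replaces $f(N)$ by the largest
marginal $\fmax$ for all monotone submodular functions, which answers a question
of Gupta and Levin.
\end{abstract}

\section{Introduction}

We study the online version of Wolsey's submodular cover
problem~\cite{Wolsey}. There is a ground set $N$ of $n$ elements with
nonnegative costs $c_j$, and a set $S$ \emph{covers} a monotone submodular
function $f$ if $f(S)=f(N)$. Set cover is the case where $f$ counts the items in
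a union of sets. Gupta and Levin~\cite{GL} posed the following problem.

\begin{quote}
Nonnegative monotone submodular functions $f^{(1)},f^{(2)},\dots$ on $N$ are
revealed in order. They are \emph{time-monotone}: whatever covers $f^{(t)}$ also
covers $f^{(t-1)}$. The algorithm must build a chain
$S_1\subseteq S_2\subseteq\cdots$ in which $S_t$ covers $f^{(t)}$ and is chosen
before $f^{(t+1)}$ is revealed.
\end{quote}

Fix a time $T$ and let $\opt$ be a cheapest cover of $f^{(T)}$. Let $\fmax$ and
$\fmin$ be the largest and the smallest nonzero marginal of
$f^{(1)},\dots,f^{(T)}$, and let $f(N):=\max_{t\le T}f^{(t)}(N)$.\footnote{In
\cite{GL} the symbol $f(N)$ carries no time index. For their running example of
prefix sums, our maximum equals $f^{(T)}(N)$. Appendix~\ref{app:fN} shows that
in general the maximum cannot be replaced by $f^{(T)}(N)$.} Our purpose is to
give a simple proof of the main theorem of~\cite{GL}.

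\begin{theorem}[Main Theorem]\label{thm:main}
Online submodular cover has an efficient randomized algorithm such that, for
every $T$,
\[
\E[c(S_T)]\le O\big(\ln n\cdot\ln(T\cdot f(N)/\fmin)\big)\cdot c(\opt).
\]
\end{theorem}

Gupta and Levin improve $f(N)$ to $\fmax$ for the subclass of $3$-increasing
functions, and leave the general case open \cite[Section~5]{GL}. One further
lemma settles it.

\begin{theorem}\label{thm:fmax}
Online submodular cover, for arbitrary monotone submodular functions, has an
efficient randomized algorithm such that, for every $T$,
\[
\E[c(S_T)]\le O\big(\ln n\cdot\ln(T\cdot \fmax/\fmin)\big)\cdot c(\opt).
\]
\end{theorem}

Neither algorithm needs to be told $T$, $f(N)$, $\fmax$, $\fmin$ or $c(\opt)$.

\subsection{Our Techniques.}

The proof in~\cite{GL} is built around Wolsey's inequalities for a function $g$,
\begin{equation}\label{eq:wolsey}
\sum_{j\in N}x_j\,g(j\mid A)\ \ge\ g(N\mid A),
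\end{equation}
one for each $A\subseteq N$. It passes violated inequalities to an online LP
solver~\cite{BN}, and analyzes rounding by Vondr\'ak's comparison of two
continuous extensions of $g$~\cite{Vondrak}. Exact separation is hard, so it
searches for violated inequalities using exponential clocks. It must then bound
the number of searches, account for the searches that fail, and repair the
rounded solution.

We check \eqref{eq:wolsey} for a single set $A$, \emph{the set already bought},
so there is nothing to search for. We let $x_j$ record the total probability
with which we have tried to buy $j$. By submodularity, the left side of
\eqref{eq:wolsey} is then at most $g(A)$ in expectation, however adaptively the
probabilities were chosen. So this one inequality forces $A$ to cover half of
$g$ in expectation. While it fails, a multiplicative-weights step is cheap
enough to be charged to $\opt$. We call the resulting loop a \emph{layer}.

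In Section~\ref{sec:main} we chain independent layers. The uncovered part halves
in expectation at each one, so in expectation only logarithmically many layers
ever buy anything. Section~\ref{sec:fmax} gives the improvement to $\fmax$; it
is not needed for Theorem~\ref{thm:main}. In Section~\ref{sec:time} we count
operations, which is easy because every iteration adds an element to a layer.

\subsection{Related Work}

\paragraph{Submodular Cover.}
The analysis of the offline greedy algorithm and the formulation
\eqref{eq:wolsey} appear in Wolsey~\cite{Wolsey}. The only earlier proof of
Theorem~\ref{thm:main} that we know is that of Gupta and Levin~\cite{GL}.
Buchbinder, Naor and Wajc~\cite{BNW} streamlined and strengthened its separation
step for use in submodular maximization; their version still rests on
exponential clocks and a differential inequality. Our Lemma~\ref{lem:half} is a
discrete relative of \cite[Lemma~3.8]{Vondrak}, which obtains the factor $1-1/e$
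for a fixed $x$ satisfying all of \eqref{eq:wolsey}. It also resembles the
classical factor-$1/2$ analysis of greedy maximization~\cite{FNW}.

\paragraph{Online Coverage Problems.}
Multiplicative weights for online set cover go back to Alon et al.~\cite{AAABN}.
The update in our layer adapts the randomized winnowing algorithm of Berman and
DasGupta~\cite{BD} for set multicover. From them we take the accumulated
probabilities, the accompanying greedy purchase, and the potential
$\log_2(1+nx_j)$. Sampling and weight updates are also interleaved in the
random-order algorithm of~\cite{GKL}. A chain of online algorithms, each fed the
marginals left by the earlier ones, was used by Streeter and Golovin~\cite{SG}
for regret minimization. What we add is the use of \eqref{eq:wolsey} at the
current set as a stopping rule, together with Lemma~\ref{lem:half}. These let
the older ideas handle arbitrary submodular covering constraints.

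\subsection{Notation and Preliminaries.}

We write $g(B\mid A):=g(A\cup B)-g(A)$ and $c(A):=\sum_{j\in A}c_j$. A function
is monotone and submodular exactly when its \emph{marginals} $g(j\mid A)$ are
nonnegative and nonincreasing in $A$. The contraction $g(\cdot\mid A)$ of such a
function is again monotone and submodular, and every cover of $g$ covers it. If
$O$ covers $g$, then adding the elements of $O$ to $A$ one at a time gives
\begin{equation}\label{eq:basic}
g(N\mid A)\le\sum_{j\in O}g(j\mid A).
\end{equation}
Taking $O=N$ shows that a set which is not a cover has a positive marginal. In
particular, $f^{(t)}(N\mid A)$ is either $0$ or at least $\fmin$. By
time-monotonicity, $\opt$ covers all of $f^{(1)},\dots,f^{(T)}$.

As usual, the functions are given by value oracles and do not depend on the
algorithm's coins. We assume that costs are positive, since free elements can be
bought and contracted at the start. We also assume that some $f^{(t)}$ with
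$t\le T$ is nonconstant, since otherwise our algorithms buy nothing. Logarithms
inside $O(\cdot)$ are taken to be at least~$1$.

\section{An $O(\ln n\ln(T\cdot f(N)/\fmin))$ competitive algorithm}
\label{sec:main}

We first describe a layer and prove its two properties, and then chain layers
together.

\subsection{Covering Half of Each Function.}

A \emph{layer} stores a set $A$, initially empty, and a vector
$x\in\mathbb{R}_+^N$, initially zero. It is called on a sequence of monotone
submodular functions with $g(\emptyset)=0$, and keeps $A$ and $x$ between calls.

\begin{algorithm}[H]
\caption{A call to a layer with the function $g$}
\begin{algorithmic}[1]
\While{$\sum_j x_j\,g(j\mid A)<g(N\mid A)$}
  \State Let $j^*$ maximize $g(j\mid A)/c_j$, and let $\rho$ be the maximum.
  \State Set $r_j:=g(j\mid A)/(\rho c_j)\in[0,1]$ for all $j$.
  \State Set $p_{j^*}:=1$, and $p_j:=\min\{1,\ r_j(x_j+1/n)\}$ for $j\ne j^*$.
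  \For{each $j\in N$ in turn}
    \State Increase $x_j$ by $p_j$. Then, using a fresh coin, add $j$ to $A$
    with probability $p_j$.\label{line:flip}
  \EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

The loop condition implies $g(N\mid A)>0$, so $\rho>0$ and $j^*\notin A$. Every
iteration therefore enlarges $A$, and a layer performs at most $n$ iterations in
its lifetime. As the number of coin flips is bounded, we may freely sum
conditional expected increments.

In the next two lemmas, the layer is called on a sequence $g_1,\dots,g_T$ that
is fixed independently of its coins.

\begin{lemma}[Halving Lemma]\label{lem:half}
At the end of the call with $g_t$, we have $\E[g_t(N\mid A)]\le g_t(N)/2$.
\end{lemma}

\begin{proof}
Put $g:=g_t$, and follow the quantity
\[
\Phi:=g(A)-\sum_j x_j\,g(j\mid A)
\]
from the start of the \emph{first} call, when it is $0$. Consider any execution
of line~\ref{line:flip}. Increasing $x_j$ lowers $\Phi$ by $p_j\,g(j\mid A)$.
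Then $j$ is added with probability $p_j$. This raises $g(A)$ by $g(j\mid A)$ and
raises no marginal, so it raises $\Phi$ by at least $g(j\mid A)$. Hence $\Phi$
never decreases in conditional expectation, and $\E[\Phi]\ge0$ at the end of
call $t$. At that moment the loop condition is false, so
\[
\Phi\le g(A)-g(N\mid A)=g(N)-2\,g(N\mid A).\qedhere
\]
\end{proof}

\begin{lemma}[Cost Lemma]\label{lem:cost}
If $O$ covers all of $g_1,\dots,g_T$, then after the last call
$\E[c(A)]\le3\log_2(2n+2)\cdot c(O)$.
\end{lemma}

\begin{proof}
Since $p_j=0$ once $j\in A$, the variable $x_j$ and the indicator of $j\in A$
have the same conditional expected increments. So at the end,
\begin{equation}\label{eq:mean}
\E[x_j]=\Pr[j\in A]\le1.
\end{equation}
In one iteration, $\sum_j c_jx_j$ grows by
\begin{equation}\label{eq:step}
\sum_j c_jp_j
\le\frac1\rho\Big(g(j^*\mid A)+\sum_j x_j\,g(j\mid A)
   +\frac1n\sum_j g(j\mid A)\Big)
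\le\frac{3\,g(N\mid A)}{\rho}
\le3\sum_{j\in O}c_jr_j .
\end{equation}
Here each of the three terms in parentheses is at most $g(N\mid A)$: the middle
one by the loop condition, and the other two by monotonicity. The last step is
\eqref{eq:basic}.

Let $R_j$ be the sum of $r_j$ over all iterations. At most one iteration has
$p_j=1$. Every other iteration multiplies $1+nx_j$ by $1+r_j\ge2^{r_j}$. Thus
$R_j\le1+\log_2(1+nx_j)$ at the end, and Jensen's inequality with
\eqref{eq:mean} gives $\E[R_j]\le\log_2(2n+2)$. Summing \eqref{eq:step},
\[
\E[c(A)]=\E\Big[\sum_j c_jx_j\Big]\le3\sum_{j\in O}c_j\,\E[R_j]
\le3\log_2(2n+2)\cdot c(O).\qedhere
\]
\end{proof}

\subsection{The Analysis.}

The full algorithm keeps $n$ layers, with independent coins and sets
$A_1,\dots,A_n$. At time $t$, for $\ell=1,\dots,n$ in order, it calls layer
$\ell$ with
\[
g_{t,\ell}:=f^{(t)}(\,\cdot\mid A_1\cup\dots\cup A_{\ell-1}),
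\]
using the sets just updated. It then outputs $S_t:=A_1\cup\dots\cup A_n$.

\begin{theorem}\label{thm:ratio}
The sets $S_t$ form a chain, each $S_t$ covers $f^{(t)}$, and with
$M:=T\cdot f(N)/\fmin$,
\[
\E[c(S_T)]\le3\log_2(2n+2)\,(\log_2M+3)\cdot c(\opt).
\]
\end{theorem}

\begin{proof}
Layers never discard elements, so the $S_t$ form a chain. Call a layer
\emph{active} once it has received a nonzero function; until then its set is
empty. If $g_{t,\ell}$ is zero then so is $g_{t,\ell+1}$, so layers become
active in order. When a layer becomes active it has $x=0$, so it enters the loop
and buys an element of positive marginal. This element is in no earlier layer,
and the later layers are empty. Hence if all $n$ layers are active, their union
is $N$. Otherwise $g_{t,n}$ is zero. In both cases $S_t$ covers $f^{(t)}$.

Now condition on the coins of layers $1,\dots,\ell-1$. This fixes all the inputs
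$g_{1,\ell},\dots,g_{T,\ell}$ of layer $\ell$, and $\opt$ covers each of them,
so both lemmas apply. Since $g_{t,\ell+1}(N)=g_{t,\ell}(N\mid A_\ell)$,
Lemma~\ref{lem:half} and induction on $\ell$ give, unconditionally,
\[
\E[g_{t,\ell}(N)]\le2^{1-\ell}f(N).
\]
A nonzero $g_{t,\ell}$ has $g_{t,\ell}(N)\ge\fmin$. By Markov's inequality and a
union bound over $t$, layer $\ell$ is active by time $T$ with probability at
most $2^{1-\ell}M$. This event is determined by the coins of the earlier layers,
so Lemma~\ref{lem:cost} yields
\begin{equation}\label{eq:total}
\sum_\ell\E[c(A_\ell)]\le3\log_2(2n+2)\cdot c(\opt)\cdot
\sum_{\ell\ge1}\min\{1,\,2^{1-\ell}M\}.
\end{equation}
The last sum is at most $\lceil\log_2M\rceil+2$.
\end{proof}

\section{An $O(\ln n\ln(T\cdot\fmax/\fmin))$ competitive algorithm}
\label{sec:fmax}

To use fewer layers, we stop as soon as the remainder is cheap to cover
directly. Following~\cite{GL}, we cover it by taking the cheapest useful
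elements first, and aim to spend $c(\opt)/t^2$ on this at time $t$. The new
ingredient is a single submodular function that bounds this cost.

\subsection{A Cost-Weighted Function.}

Number the elements so that $0=:c_0<c_1\le\dots\le c_n$, and put
$d_i:=c_i-c_{i-1}$ and $P_i:=\{1,\dots,i-1\}$. Every set $B$ satisfies
\begin{equation}\label{eq:slices}
c(B)=\sum_{i=1}^n d_i\,|B\setminus P_i|.
\end{equation}
Define
\[
h_t(B):=\sum_{i=1}^n d_i\,f^{(t)}(B\mid P_i)
\qquad\text{and}\qquad
m_t:=\max_j f^{(t)}(j\mid\emptyset)\le\fmax .
\]
As a nonnegative combination of contractions of $f^{(t)}$, the function $h_t$ is
monotone and submodular, and $\opt$ covers it.

Given a set $U$, scan $j=1,\dots,n$ and add $j$ whenever it has a positive
$f^{(t)}$-marginal with respect to $U$ together with the elements added so far.
Let $G_t(U)$ be the set of added elements.

\begin{lemma}\label{lem:complete}
The set $U\cup G_t(U)$ covers $f^{(t)}$. Moreover,
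\[
c(G_t(U))\le h_t(N\mid U)/\fmin
\qquad\text{and}\qquad
h_t(N)\le m_t\cdot c(\opt).
\]
\end{lemma}

\begin{proof}
Once $P_i$ has been scanned, all its elements have zero marginal, so the current
set has value $f^{(t)}(U\cup P_i)$. For $i=n+1$ this is the first claim. Every
subsequent addition gains at least $\fmin$, so
\[
|G_t(U)\setminus P_i|\le f^{(t)}(N\mid U\cup P_i)/\fmin .
\]
Also $f^{(t)}(N\mid P_i)\le m_t\,|\opt\setminus P_i|$ by \eqref{eq:basic}.
Multiply each of these two inequalities by $d_i$, sum over $i\le n$, and apply
\eqref{eq:slices}.
\end{proof}

\subsection{The Improved Analysis.}

The second algorithm does nothing at time $t$ if $f^{(t)}$ is constant.
Otherwise it sets the budget $b_t:=h_t(N)/(t^2m_t)>0$ and runs the layers as
before, with $h_t$ in place of $f^{(t)}$. It stops at the first $\ell\ge0$ for
which $U:=A_1\cup\dots\cup A_\ell$ satisfies $c(G_t(U))\le b_t$, and buys
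$G_t(U)$. These extra elements are not given to any layer. The output $S_t$
consists of everything bought so far.

\begin{theorem}\label{thm:ratio2}
The sets $S_t$ form a chain, each $S_t$ covers $f^{(t)}$, and with
$M:=T^3\fmax/\fmin$,
\[
\E[c(S_T)]\le\big(3\log_2(2n+2)\,(\log_2M+3)+2\big)\cdot c(\opt).
\]
\end{theorem}

\begin{proof}
Let $g_{t,\ell}$ be the input of layer $\ell$ at time $t$, taken to be zero if
the layer is not reached. If it is reached, then the stopping test failed at
$\ell-1$, and Lemma~\ref{lem:complete} gives
\begin{equation}\label{eq:reached}
g_{t,\ell}(N)>\fmin\,b_t\ge\frac{\fmin}{T^2\fmax}\,h_t(N)>0 .
\end{equation}
So layers again become active in order, each bringing a new element into their
union. If layer $n$ is reached, this union becomes $N$, and $G_t(N)=\emptyset$.
The test therefore succeeds at some $\ell\le n$, and $S_t$ is a cover by
Lemma~\ref{lem:complete}. By the same lemma, the extra elements cost at most
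$\sum_t b_t\le\sum_t c(\opt)/t^2\le2\,c(\opt)$.

The inputs of each layer still depend only on the coins of the earlier layers,
and $g_{t,\ell+1}(N)$ is either $g_{t,\ell}(N\mid A_\ell)$ or $0$. Hence
$\E[g_{t,\ell}(N)]\le2^{1-\ell}h_t(N)$ by Lemma~\ref{lem:half}. By
\eqref{eq:reached}, Markov's inequality and a union bound, layer $\ell$ is
active by time $T$ with probability at most $2^{1-\ell}M$. So \eqref{eq:total}
holds with the present value of $M$.
\end{proof}

\section{Polynomial Runtime}\label{sec:time}

Both algorithms are efficient as they stand. We count a coin flip of given
rational bias as one operation; it takes $O(1)$ fair bits in expectation.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:fmax}]
The cost bounds are Theorems~\ref{thm:ratio} and~\ref{thm:ratio2}. The $n$
layers perform at most $n^2$ iterations altogether, and at most $n$ further loop
tests per time step. Each iteration or test takes $O(n)$ oracle calls and
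operations, so the first algorithm uses $O(n^3+n^2T)$ of them up to time $T$.
The second loses a further factor $O(n)$, since evaluating $h_t$ or $G_t$ takes
$O(n)$ calls to $f^{(t)}$. For rational inputs all numbers have polynomial
length, because $1+nx_j$ is a product of at most $n$ factors $1+r_j$, possibly
with $n$ added at the end.
\end{proof}

\appendix

\section{The Meaning of $f(N)$}\label{app:fN}

This example is not used in the proofs. It shows that Theorem~\ref{thm:main}
would be false with $f^{(T)}(N)$ in place of $\max_{t\le T}f^{(t)}(N)$.

Take unit costs and a uniformly random set $O$ of size
$k=\lfloor\sqrt n\rfloor$. Let $u(S):=0$ if $S\supseteq O$ or $|S|\ge n/2$, and
$u(S):=2^{n-|S|}$ otherwise. Adding a new element at least halves $u$, so
$f^{(1)}:=2^n-u$ is monotone and submodular. Let $f^{(2)}(S):=|S\cap O|$. This
sequence is time-monotone, with $\fmin=1$ and $f^{(2)}(N)=c(\opt)=k$. The
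altered bound would thus be $O(\ln^2n)$.

A fixed set of size below $n/2$ contains $O$ with probability at most $2^{-k}$,
and the oracle's answers do not depend on $O$ until such a superset of $O$ is
queried. So with probability $1-o(1)$, an algorithm making polynomially many
queries neither queries nor outputs such a set at time $1$. It then has
$|S_1|\ge n/2$, and its competitive ratio is $\Omega(\sqrt n)$.

\end{document}
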